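\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{itemsep=0mm,label=\textit{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Global birigidity, completability and hyperconnectivity of graphs over the real and complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a set of entries determines a generic matrix of rank $d$ uniquely. We show that a set of positions determines every generic real matrix if and only if it determines a single generic complex matrix, for rectangular and for skew-symmetric matrices. We then characterise unique completability, in every rank, for the patterns with at most $d+1$ entries in each column. The characterisation can be checked in randomised polynomial time.

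We also prove a conjecture of Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi on global hyperconnectivity, together with its analogue for complex symmetric matrices. In the opposite direction, we show that deciding unique completability for an individual positive semidefinite matrix of rank two is coNP-hard, even when the answer is stable under perturbation.
\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\C$ and let $d\geq1$ be an integer. We work in three settings. Each consists of a complete host graph $G_0=(V,E_0)$ and a bilinear form $\langle\cdot,\cdot\rangle$ on a space $\F^D$.
\begin{itemize}
\item In the \emph{rectangular} setting, $G_0$ is a complete bipartite graph, $D=d$, and the form is the dot product.
\item In the \emph{symmetric} setting, $G_0$ is a complete graph with one loop at each vertex, $D=d$, and the form is the dot product. Subgraphs of $G_0$ are called \emph{semisimple}.
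\item In the \emph{skew-symmetric} setting, $G_0$ is a complete simple graph, $D=2d$, and the form is the standard symplectic form.
\end{itemize}
A \emph{realisation} is a map $p:V\to\F^D$. It is \emph{generic} if its coordinates are algebraically independent over $\Q$. It defines a matrix $\gamma(p)=(\langle p(u),p(v)\rangle)_{uv\in E_0}$ of rank at most $D$, which we also call generic when $p$ is. For a spanning subgraph $G=(V,E)$ of $G_0$, let $\gamma_G(p)$ be the list of entries indexed by $E$. Two realisations are \emph{equivalent} if $\gamma_G$ agrees on them, and \emph{congruent} if $\gamma$ does.

We say that $G$ is \emph{locally determined} if the differentials of $\gamma_G$ and $\gamma$ have the same rank at a generic realisation. In the three settings this means that $G$ is \emph{$d$-birigid}, \emph{$d$-completable} and \emph{$2d$-hyperconnected}, respectively; see \cite{GJJV,K,KNN}. We say that $G$ is \emph{globally determined over $\F$} if, for every generic $p:V\to\F^D$, all realisations in $\F^D$ equivalent to $p$ are congruent to $p$. Over $\R$ the usual names are \emph{globally $d$-birigid}, \emph{globally $d$-completable} and \emph{globally $2d$-hyperconnected}.

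Singer and Cucuringu \cite{SC} characterised global birigidity and completability for $d=1$, and proposed a test based on stress matrices for larger $d$. This test is sufficient but not necessary; see \cite{JJT2,KTT}. Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV} gave sufficient conditions in terms of connectivity and minimum degree, and noted that no characterisation is known in any rank $d\geq2$. One difficulty is that two generic real realisations of the same graph can behave differently \cite{JJT2}, whereas all generic complex realisations behave alike. Our first main result removes this difficulty.

\begin{theorem}\label{thm:field}
Let $d\geq1$.
\begin{enumerate}
\item In the rectangular and skew-symmetric settings, $G$ is globally determined over $\R$ if and only if it is globally determined over $\C$.
\item In the symmetric setting, $G$ is globally determined over $\C$ if and only if every generic positive semidefinite matrix of rank $d$ is the only real symmetric matrix of rank at most $d$ with the same entries on $E$. If $G$ contains a looped complete graph on $d$ vertices, this is equivalent to global $d$-completability.
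\end{enumerate}
\end{theorem}

Our second main result characterises global birigidity when every column has at most $d+1$ known entries. A column with fewer than $d$ entries cannot be recovered, and one with exactly $d$ entries gives no information about the other columns. So let $G$ have bipartition $(X,Y)$, where $|X|=m>d$, $|Y|\geq d$, and every vertex of $Y$ has degree $d+1$. Let $\cN$ be the matroid on $Y$ in which $J$ is independent if $|N(J')|\geq|J'|+d$ for all non-empty $J'\subseteq J$, and let $r$ be its rank function. Put
\[
f(J)=d\,r(J)+|Y-J|.
\]
Pimentel-Alarc\'on, Boston and Nowak \cite{PBN} characterised birigidity for these graphs. In our notation, $G$ is $d$-birigid if and only if $f(J)\geq d(m-d)$ for all $J\subseteq Y$.

Suppose that this holds, and call $J$ \emph{tight} if $f(J)=d(m-d)$. Then $Y$ is tight, and unions and intersections of tight sets are tight by submodularity. Fix a maximal chain $J_0\subsetneq J_1\subsetneq\dots\subsetneq J_k=Y$ of tight sets, and put $B_i=J_i-J_{i-1}$. For $1\leq i\leq k$, we construct the \emph{$i$th test realisation} $p$ in three steps.
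\begin{enumerate}[1.]
\item Choose $p:X\to\C^d$ generically.
\item Choose $p':X\to\C^d$ generically subject to satisfying, for each $y\in J_{i-1}$, the linear dependence that $p$ satisfies on $N(y)$.
\item For $y\in B_i$, choose $p(y)$ generically subject to the existence of a vector $p'(y)$ with $p(x)\cdot p(y)=p'(x)\cdot p'(y)$ for all $x\in N(y)$. For $y\in Y-B_i$, choose $p(y)$ generically.
\end{enumerate}
The constraints in each step are linear. A realisation is \emph{infinitesimally birigid} if its birigidity matrix, the Jacobian of $\gamma_G$, has rank $d|V|-d^2$.

\begin{theorem}\label{thm:char}
Let $G$ be a bipartite graph as above. Then $G$ is globally $d$-birigid if and only if it is $d$-birigid and none of its $k$ test realisations is infinitesimally birigid. This can be decided in randomised polynomial time, with $d$ part of the input.
\end{theorem}

The sufficient condition for uniqueness given in \cite{PBN} implies that $k=0$. Theorem~\ref{thm:char} yields the following wider combinatorial condition.

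\begin{corollary}\label{cor:binary}
If $G$ is $d$-birigid and each minor $(\cN|J_i)/J_{i-1}$ is binary, then $G$ is globally $d$-birigid.
\end{corollary}

For example, take $d=3$, five rows and six columns, and suppose that each of the first three rows is missing from exactly two columns. Then $J_0=\varnothing$, $k=1$, and $\cN$ is the cycle matroid of a triangle with doubled edges. This graph is globally $3$-birigid, although it has no non-zero stress and no vertex of degree three.

Our third result confirms \cite[Conjecture 8.5]{GJJV}, apart from the trivial exception on two vertices. It also gives the extension to $\C^d$ that is suggested in \cite[Section 8.4]{GJJV}.

\begin{theorem}\label{thm:red}
In the symmetric or skew-symmetric setting, suppose that $D\geq2$, $|V|\geq3$ and $G-v$ is locally determined for every $v\in V$. Then $G$ is globally determined over $\C$, and hence over $\R$.
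\end{theorem}

\subsection{Consequences for matrix completion}

Let $h_d,s_d=O(d^2)$ be the constants of \cite[Theorem 1.2]{GJJV}. Applying that theorem to each graph $G-v$, and then applying Theorem~\ref{thm:red}, gives the following.

\begin{corollary}
\begin{enumerate}
\item If $n>h_{2d}$, then a generic $n\times n$ skew-symmetric matrix of rank $2d$ is determined by any set of off-diagonal entries with at least $(n+2d)/2$ in each row.
\item If $d\geq2$ and $n>s_d$, then a generic $n\times n$ complex symmetric matrix of rank $d$ is determined by any set of entries with at least $(n+d+1)/2$ in each row.
\end{enumerate}
\end{corollary}

Theorems \ref{thm:field}, \ref{thm:char} and \ref{thm:red} concern all generic matrices at once. The corresponding question for one matrix is hard. Call a real realisation of a semisimple graph \emph{globally completable} if every equivalent real realisation is congruent to it.

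\begin{theorem}\label{thm:hard}
The following promise problem is coNP-hard. The input is a semisimple graph $G$ and a realisation $p_0:V\to\Q^2$. It is promised that, in some neighbourhood of $p_0$, either all real realisations are globally completable or none is. Decide whether all of them are.
\end{theorem}

Hardness of positive semidefinite completion with a rank constraint was known for special data \cite{ELV}. Theorem~\ref{thm:hard} shows that restricting to generic data does not help to decide uniqueness.

\subsection{Comparison with global rigidity}

For bar-and-joint frameworks, generic global rigidity is characterised by the rank of a stress matrix \cite{C,GHT}, and Gortler and Thurston \cite{GT} showed that it is the same over $\R$ and $\C$. The proof in \cite{GHT} uses the properness of the edge length map, which has no counterpart for $\gamma_G$. We use instead the averaging technique of rigidity theory, see \cite{CW,GT}, and apply it to two complex conjugate solutions. Theorem~\ref{thm:red} is modelled on Tanigawa's theorem on vertex-redundant rigidity \cite{T}. Its real symmetric case is \cite[Theorem 31]{JJT2}.

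We do not obtain an efficient characterisation for arbitrary graphs. This problem remains open, and we return to it in Section~\ref{sec:remarks}.

\section{Terminology and preliminary results}

We write $N(v)$ for the set of neighbours of $v$, which includes $v$ if there is a loop at $v$. Let $k\subseteq\C$ be a countable field. A point of an irreducible variety defined over $k$ is \emph{generic over $k$} if every polynomial over $k$ that vanishes at the point vanishes on the variety. We omit $k$ when $k=\Q$. Such a point lies in every dense constructible subset defined over $k$. Any two generic points of a variety defined over $\Q$ are related by a field automorphism of $\C$. In particular, one generic complex realisation decides whether $G$ is globally determined over $\C$.

Let $\cX$ and $\cZ$ be the Zariski closures of the images of $\gamma$ and $\gamma_G$ over $\C$. Then $\cX$ is the variety of all matrices of the appropriate type and of rank at most $D$, and each of its points is $\gamma(p)$ for some complex $p$. In the rectangular and skew-symmetric settings, each real point of $\cX$ is $\gamma(p)$ for some real $p$. The graph $G$ is locally determined if and only if $\dim\cZ=\dim\cX$.

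\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $G$ is not locally determined, then it is not globally determined over $\R$ or over $\C$.
\item If $G$ is locally determined and $p$ is generic, then every complex realisation equivalent to $p$ is congruent to a generic one.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(a)} Near a generic $p$, the fibre of $\gamma_G$ is a manifold whose tangent space at $p$ is $\ker d\gamma_G(p)$. This space is not contained in $\ker d\gamma(p)$, so $\gamma$ is not constant on the fibre.

\emph{(b)} Let $q$ be equivalent to $p$. The field generated by $\gamma(q)$ contains the entries of $\gamma_G(p)$, so its transcendence degree is at least $\dim\cZ=\dim\cX$. Thus $\gamma(q)$ is a generic point of $\cX$, and $\gamma(q)=\sigma(\gamma(p))=\gamma(\sigma(p))$ for some automorphism $\sigma$ of $\C$.
\end{proof}

Call $p$ \emph{regular} if $d\gamma_G(p)$ has rank $\dim\cZ$ and $\gamma_G(p)$ is a smooth point of $\cZ$. The regular realisations form a Zariski open set that contains all generic ones.

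\begin{lemma}\label{lem:regular}
If two regular real realisations are equivalent but not congruent, then $G$ is not globally determined over $\R$.
\end{lemma}
\begin{proof}
Let $p,q$ be these realisations and let $z=\gamma_G(p)$. Near $z$, the real points of $\cZ$ form a manifold of dimension $\dim\cZ$, and $\gamma_G$ is a submersion to this manifold at both $p$ and $q$. Choose real neighbourhoods $O_p$ and $O_q$ with disjoint images under $\gamma$. Then $\gamma_G(O_q)$ contains a neighbourhood of $z$ in the manifold. So any generic $\tilde p\in O_p$ close enough to $p$ is equivalent to a member of $O_q$, to which it is not congruent.
\end{proof}

\section{The proof of Theorem~\ref{thm:field}}

The main step is to turn a non-real completion into a pair of real ones.

\begin{lemma}\label{lem:conj}
Suppose that there is a generic complex realisation $q$ for which $\gamma_G(q)$ is real and $\gamma(q)$ is not. Then $G$ is not globally determined over $\R$.
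\end{lemma}
\begin{proof}
Write $q=a+\mathrm{i}b$ with $a$ and $b$ real. For every $t\in\C$,
\[
\gamma(a+tb)=\gamma(a)+t\beta+t^2\gamma(b),\qquad\text{where }\ \beta_{uv}=\langle a(u),b(v)\rangle+\langle b(u),a(v)\rangle.
\]
The matrix $\beta$ is the imaginary part of $\gamma(q)$. Hence it is non-zero and vanishes on $E$. It follows that $a+tb$ and $a-tb$ are equivalent and not congruent for all $t\neq0$. The realisation $a+tb$ is regular for $t=\mathrm{i}$, and so for all but finitely many $t$. Choose a real $t\neq0$ for which $a+tb$ and $a-tb$ are both regular, and apply Lemma~\ref{lem:regular}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:field}.}
Consider the following property, in any of the three settings:
\begin{itemize}
\item[$(*)$] for every generic real $p$, the matrix $\gamma(p)$ is the only real point of $\cX$ that agrees with $\gamma(p)$ on $E$.
\end{itemize}
If $G$ is globally determined over $\C$, then $(*)$ holds. Conversely, assume $(*)$. Then $G$ is globally determined over $\R$, so it is locally determined. Let $p$ be a generic real realisation and let $q$ be a complex realisation equivalent to it. By Lemma~\ref{lem:basic}(b) we may take $q$ to be generic. Lemma~\ref{lem:conj} shows that $\gamma(q)$ is real, and $(*)$ gives $\gamma(q)=\gamma(p)$. As $p$ is also a generic complex realisation, $G$ is globally determined over $\C$.

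In the rectangular and skew-symmetric settings, $(*)$ says that $G$ is globally determined over $\R$. This proves \emph{(a)}. In the symmetric setting, $(*)$ is the condition in \emph{(b)}. Finally, suppose that $G$ contains a looped complete graph on $d$ vertices. Then every real symmetric completion of rank at most $d$ has a positive definite $d\times d$ principal submatrix. Its Schur complement is zero, so the completion is positive semidefinite and comes from a real realisation. \qed

\section{The proof of Theorem~\ref{thm:char}}

By Theorem~\ref{thm:field} we may work over $\C$. We first eliminate the vertices of $Y$. We then show that the columns on which two completions have the same linear dependence form a tight set. This places every second completion in one of $k$ irreducible families, whose generic members give the test realisations.

Write the restriction of a realisation to $X$ as an $m\times d$ matrix $P$, and write $c_y$ for the vector at $y\in Y$. Let $a_y(P)\in\C^X$ be the vector supported on $N(y)$ whose entries are the signed $d\times d$ minors of the rows of $P$ in $N(y)$. Thus $a_y(P)^TP=0$. We use the following form of Whiteley's theorem on scene analysis \cite{W}; see also \cite{PBN}.

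\begin{lemma}\label{lem:scene}
For generic $P$, the vectors $a_y(P)$, $y\in Y$, represent the matroid $\cN$.
\end{lemma}

Let $\cU$ be the Zariski open set of those $P$ which have no zero $d\times d$ minor and for which the vectors $a_y(P)$ represent $\cN$. For $P\in\cU$ and $J\subseteq Y$, put
\[
A_J(P)=\operatorname{span}\{a_y(P):y\in J\},\qquad K_J(P)=A_J(P)^\perp\subseteq\C^X.
\]
Then $\dim K_J(P)=m-r(J)$. We say that $P,P'\in\cU$ \emph{agree at $y$} if $a_y(P)$ and $a_y(P')$ are proportional. They agree at all $y\in J$ if and only if $P'\in K_J(P)^d$, that is, the columns of $P'$ lie in $K_J(P)$.

We say that $P\in\cU$ \emph{fits} a vector $z_y\in\C^{N(y)}$ if $a_y(P)\cdot z_y=0$. In that case there is a unique $c_y$ such that $z_y$ is the restriction of $Pc_y$ to $N(y)$. Let
\[
\cI=\{(P,z):P\in\cU,\ z=(z_y)_{y\in Y},\ P\text{ fits every }z_y\}.
\]
The map $(P,z)\mapsto(P,c)$ identifies $\cI$ with an open set of realisations. So $\dim\cI=dm+d|Y|$, and the generic points of $\cI$ are the generic realisations. If $P$ fits $z_y$, then differentiating $a_y(P)^TP=0$ shows that the derivative of $a_y(P)\cdot z_y$ in the direction $\dot P$ is
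\begin{equation}\label{eq:deriv}
-a_y(P)^T\dot P\,c_y.
\end{equation}

The first assertion of the next lemma recovers the characterisation of birigidity from \cite{PBN}.

\begin{lemma}\label{lem:local}
Let $P\in\cU$.
\begin{enumerate}
\item For $c$ generic over $\Q(P)$, the birigidity matrix at $(P,c)$ has rank $d|Y|+\min_Jf(J)$.
\item If $(P,c)$ is infinitesimally birigid and $J$ is tight, then the vectors $a_y(P)\otimes c_y$, $y\in Y-J$, are linearly independent modulo $A_J(P)\otimes\C^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a row dependence of the birigidity matrix, the coefficients of the edges at $y$ form a multiple $\lambda_ya_y(P)$. The remaining condition is $\sum_y\lambda_ya_y(P)\otimes c_y=0$. As $|E|=(d+1)|Y|$, the matrix has rank
\[
d|Y|+\rank\{a_y(P)\otimes c_y:y\in Y\}.
\]
Part \emph{(a)} follows by applying Rado's theorem to the subspaces $a_y(P)\otimes\C^d$. In \emph{(b)}, the vectors $a_y(P)\otimes c_y$ have rank $d(m-d)=d\,r(J)+|Y-J|$, and those with $y\in J$ lie in the space $A_J(P)\otimes\C^d$ of dimension $d\,r(J)$.
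\end{proof}

For the rest of this section we assume that $G$ is $d$-birigid.

\begin{lemma}\label{lem:tight}
Let $(P,z)$ be a generic point of $\cI$ and suppose that $P'\in\cU$ fits every $z_y$. Then the set $J$ of vertices at which $P$ and $P'$ agree is tight.
\end{lemma}
\begin{proof}
Consider the variety of all triples $(\tilde P,\tilde P',\tilde z)$ in which $\tilde P,\tilde P'\in\cU$ agree exactly on $J$ and both fit every $\tilde z_y$. For fixed $\tilde P$, the matrix $\tilde P'$ ranges over an open subset of $K_J(\tilde P)^d$. For a fixed pair, $\tilde z_y$ ranges over a space of dimension $d$ if $y\in J$, and of dimension $d-1$ otherwise. Hence this variety has dimension
\[
\dim\cI+d(m-r(J))-|Y-J|=\dim\cI+dm-f(J).
\]
It is defined over $\Q$ and its projection to $\cI$ contains a generic point, so the projection is dominant. The group $\mathrm{GL}_d$ acts freely on each fibre by right multiplication on $\tilde P'$. Therefore $dm-f(J)\geq d^2$. Since $G$ is $d$-birigid, equality holds.
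\end{proof}

For $1\leq i\leq k$, let $\cW_i$ be the variety of triples $(P,P',z)$ such that
\begin{itemize}
\item $(P,z)\in\cI$ and $P'\in\cU$;
\item $P$ and $P'$ agree at every vertex of $J_{i-1}$ and at no vertex of $B_i$; and
\item $P'$ fits $z_y$ for every $y\in B_i$.
\end{itemize}
A tight set is a flat of $\cN$, since adding a spanned element would decrease $f$. So a general member of $K_{J_{i-1}}(P)^d$ agrees with $P$ at no vertex of $B_i$. It follows that $\cW_i$ is a vector bundle over a non-empty open subset of a vector bundle over $\cU$, and is irreducible. The $i$th test realisation is the image in $\cI$ of a generic point of $\cW_i$.

\begin{lemma}\label{lem:dominant}
The projection $\cW_i\to\cI$ is dominant if and only if the $i$th test realisation is infinitesimally birigid.
\end{lemma}
\begin{proof}
If the projection is dominant, then the test realisation is generic, and hence infinitesimally birigid.

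For the converse, let $(P,P',z)$ be a generic point of $\cW_i$. By Lemma~\ref{lem:local}(b), the vectors $a_y(P)\otimes c_y$, $y\in B_i$, are independent modulo $A_{J_{i-1}}(P)\otimes\C^d$. This statement only involves $P$, $P'$ and $(z_y)_{y\in J_i}$. After we forget the other coordinates of $z$, interchanging $P$ and $P'$ is an automorphism of the resulting irreducible variety. So the same statement holds for $P'$.

By \eqref{eq:deriv}, the equations $a_y(P')\cdot z_y=0$, $y\in B_i$, therefore have independent differentials at $P'$ on the space $K_{J_{i-1}}(P')^d=K_{J_{i-1}}(P)^d$. This space varies holomorphically with $P$. By the implicit function theorem, the equations have a solution near $P'$ for every point of $\cI$ near $(P,z)$. The other conditions defining $\cW_i$ are open. Thus the image of $\cW_i$ contains a Euclidean open subset of $\cI$.
\end{proof}

A point of $\cW_i$ gives two ways to complete the columns in $J_i$. We next extend them to the remaining columns.

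\begin{lemma}\label{lem:extend}
If $\cW_i\to\cI$ is dominant, then $G$ is not globally determined over $\C$.
\end{lemma}
\begin{proof}
Let $(P,P',z)$ be a generic point of $\cW_i$, so that $(P,z)$ is generic in $\cI$. Let $L$ be the algebraic closure of the field generated by $P,P',z$, and put $R=Y-J_i$. For $S\in\{P,P'\}$, define
\[
\cI_S=\{(\tilde S,(\tilde z_y)_{y\in R}):\ \tilde S\in\cU\cap K_{J_i}(S)^d,\ \tilde S\text{ fits }\tilde z_y\text{ for all }y\in R\}.
\]
This is an irreducible variety defined over $L$. Apply Lemma~\ref{lem:local} to $S$, with generic $c$ and with $J=J_i$. Together with \eqref{eq:deriv} and the implicit function theorem, it shows that $\cI_S$ projects dominantly to $\prod_{y\in R}\C^{N(y)}$.

Choose a point $(\tilde P,\tilde z_R)$ of $\cI_P$ that is generic over $L$. Then $\tilde z_R$ is generic over $L$, so there is a $\tilde P'$ with $(\tilde P',\tilde z_R)\in\cI_{P'}$. Put $\tilde z_y=z_y$ for $y\in J_i$. On $J_i$, the matrix $\tilde P$ agrees with $P$ and $\tilde P'$ agrees with $P'$. Hence both fit every $\tilde z_y$, and they do not agree on $B_i$. In particular, their column spaces differ.

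The point $(\tilde P,\tilde z)$ is generic in $\cI$. Indeed, take a rational polynomial that vanishes there and substitute the values $z_y$, $y\in J_i$. The result is a polynomial over $L$ that vanishes on $\cI_P$. So the original polynomial vanishes at $(P,z)$, and hence on $\cI$.

Since $|Y|\geq d$, the generic matrix given by $(\tilde P,\tilde z)$ has the same column space as $\tilde P$. It therefore differs from the completion of $\tilde z$ given by $\tilde P'$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:char}.}
Birigidity is necessary by Lemma~\ref{lem:basic}(a). If some test realisation is infinitesimally birigid, then Lemmas \ref{lem:dominant} and \ref{lem:extend} and Theorem~\ref{thm:field} show that $G$ is not globally $d$-birigid.

Conversely, suppose that $G$ is $d$-birigid but not globally $d$-birigid. Then some generic $(P,z)\in\cI$ has a second completion. By Lemma~\ref{lem:basic}(b), this completion comes from a matrix $P'\in\cU$. The set $J$ on which $P$ and $P'$ agree is tight by Lemma~\ref{lem:tight}. We have $J\neq Y$, since $K_Y(P)$ is the column space of $P$, and this space determines the completion.

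The set $J_0$ is the smallest tight set, so $J_0\subseteq J$. Let $i$ be the least index with $J_i\not\subseteq J$. Then $J\cap J_i$ is tight and contains $J_{i-1}$, so it equals $J_{i-1}$ by the maximality of the chain. Hence $(P,P',z)\in\cW_i$, and $\cW_i\to\cI$ is dominant. By Lemma~\ref{lem:dominant}, the $i$th test realisation is infinitesimally birigid.

It remains to discuss the algorithm. The function $r$, the minimum of $f$ and a maximal chain of its minimisers can be computed in polynomial time by submodular function minimisation \cite{S}. To construct a test realisation, take the entries of $P$ as variables and obtain a basis of $K_{J_{i-1}}(P)$ by Cramer's rule. Take the columns of $P'$ to be variable combinations of this basis. For $y\in B_i$, the vector $c_y$ has to be orthogonal to $w_y=P^Ta_y(P')$, so put $c_y=(w_y\cdot s_y)t_y-(w_y\cdot t_y)s_y$ with variable vectors $s_y,t_y$. All coordinates are then polynomials of polynomially bounded degree, which can be evaluated in polynomial time. By the Schwartz--Zippel lemma, substituting random integers gives the rank of the birigidity matrix with high probability. \qed

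\paragraph{Proof of Corollary~\ref{cor:binary}.}
Let $(P,P',z)$ be generic in $\cW_i$ and put $A=A_{J_{i-1}}(P)=A_{J_{i-1}}(P')$. Modulo $A$, the families $(a_y(P))_{y\in B_i}$ and $(a_y(P'))_{y\in B_i}$ represent the same binary matroid. Any two representations of a binary matroid over a field are projectively equivalent \cite[Section 6.6]{O}. So there is a linear map $T:A_{J_i}(P)/A\to A_{J_i}(P')/A$ that takes each $a_y(P)$ to a non-zero multiple of $a_y(P')$.

The functional $u\otimes c\mapsto(Tu)^TPc$ is well defined on $(A_{J_i}(P)/A)\otimes\C^d$, a space of dimension $|B_i|$. It is non-zero because $P$ and $P'$ do not agree on $B_i$. It vanishes on $a_y(P)\otimes c_y$ for every $y\in B_i$ because $P'$ fits $z_y$. These $|B_i|$ vectors are therefore dependent modulo $A\otimes\C^d$. By Lemma~\ref{lem:local}(b), the test realisation is not infinitesimally birigid. \qed

\section{The proof of Theorem~\ref{thm:red}}

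If $|V|\leq D+1$, then each $G-v$ is complete by \cite[Lemma 1.1]{GJJV}, and hence $G=G_0$. So assume that $|V|\geq D+2$.

A locally determined graph on at least $D+1$ vertices has the following three properties.
\begin{itemize}
\item Each vertex $u$ has $|N(u)|\geq D$, since otherwise $u$ could be moved on its own.
\item The graph is connected, since otherwise we could apply an isometry to one component.
\item It has an odd cycle or a loop, since otherwise we could scale its colour classes by $t$ and $1/t$.
\end{itemize}
Applying this to the graphs $G-v$, we find that $G$ is connected, has an odd closed walk, and satisfies $|N(u)|\geq D+1$ for all $u$. Adding $v$ back to $G-v$ also shows that $G$ is locally determined.

Let $p$ be a generic complex realisation and let $q$ be equivalent to $p$. By Lemma~\ref{lem:basic}(b) we may assume that $q$ is generic. For $A\in\mathrm{GL}_D(\C)$, define $A^\dagger$ by $\langle A^\dagger x,Ay\rangle=\langle x,y\rangle$ for all $x,y$. Then $A^{\dagger\dagger}=A$, and $A=A^\dagger$ exactly when $A$ is an isometry.

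Fix $v\in V$ and let $L_v$ be the algebraic closure of the field generated by the coordinates of $p$ on $V-v$. Since $G-v$ is locally determined and $q$ is generic, all products $\langle q(u),q(w)\rangle$ with $u,w\neq v$ lie in $L_v$. Hence, after applying an isometry to $q$, we may assume that $q$ has coordinates in $L_v$ on $V-v$. The coordinates of $p(v)$ are algebraically independent over $L_v$.

Choose $D$ neighbours $u\neq v$ of $v$, and let $A_v$ be the invertible matrix over $L_v$ with $q(u)=A_vp(u)$ for these neighbours. The equations of the corresponding edges give $q(v)=A_v^\dagger p(v)$. For any other neighbour $w\neq v$, we have
\[
\langle A_v^\dagger p(v),q(w)\rangle=\langle p(v),p(w)\rangle.
\]
This is a polynomial equation in $p(v)$ over $L_v$, so it holds identically and $q(w)=A_vp(w)$. Similarly, a loop at $v$ forces $A_v^\dagger$ to be an isometry, and then $q(v)=A_vp(v)$. We have shown that, for every $v$, there is a unique matrix $A_v$ with
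\begin{equation}\label{eq:star}
q(w)=A_vp(w)\quad\text{for all }w\in N(v),\qquad q(v)=A_v^\dagger p(v).
\end{equation}
Applying an isometry to $q$ multiplies every $A_v$ and $A_v^\dagger$ by that isometry. So \eqref{eq:star} holds for all vertices at once, however $q$ is normalised.

Now let $u\neq v$ be a neighbour of $v$, and normalise $q$ at $v$ as above. Since $|N(u)-v|\geq D$, the matrix $A_u$ is determined by the values of $p$ and $q$ on $V-v$. So its entries lie in $L_v$. As $A_up(v)=q(v)=A_v^\dagger p(v)$ and $p(v)$ is generic over $L_v$, we obtain $A_u=A_v^\dagger$. This identity does not depend on the normalisation, and it also holds for a loop $u=v$.

Following an odd closed walk gives $A_v=A_v^\dagger$ for some $v$. Since $G$ is connected, all the matrices $A_u$ equal this isometry. Hence $q$ is congruent to $p$. \qed

\section{The proof of Theorem~\ref{thm:hard}}

We reduce from the NP-complete problem of deciding whether some non-empty subset of given integers $a_1,\dots,a_n$ has sum zero \cite{GJ}. We first construct a bipartite graph $H$ with a realisation $\rho$ whose equivalent realisations are indexed by these subsets. We then add three edges that discard all subsets with non-zero sum. We call the two colour classes of $H$ rows and columns.

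Start with a copy of $K_{2,2}$ on rows $e_1,e_2$ and columns $f_1,f_2$, and let $\rho(e_j)=\rho(f_j)$ be the $j$th unit vector. Up to the action $(A,A^{-T})$ of $\mathrm{GL}_2(\R)$ on rows and columns, every equivalent realisation of $H$ agrees with $\rho$ on these four vertices. We call those that do \emph{solutions}.

For each $i$, add rows $b_i,b_i'$ and columns $c_i,c_i'$. Join them by all four row--column edges, and add the edges $b_if_1$, $b_i'f_2$, $e_1c_i$ and $e_2c_i'$. Place $b_i,b_i',c_i,c_i'$ at $(1,1),(1,1),(1,1),(3,1)$. In a solution they lie at points $(1,t_i),(u,1),(1,s),(s',1)$ with
\[
t_is=1,\qquad t_i+s'=4,\qquad u+s=2,\qquad us'=3.
\]
Each equation defines a M\"obius transformation between its two variables. Their composite has exactly two fixed points, $t_i=1$ and $t_i=2$, and all coordinates are finite at both.

Next put
\[
\varepsilon=\frac1{200n(1+\sum_i|a_i|)},\qquad\lambda_i=\frac{\varepsilon a_i}{1-\varepsilon\sum_{j>i}a_j}.
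\]
Then $|\lambda_i|\leq1/(100n)$ and $\lambda_i\prod_{j>i}(1-\lambda_j)=\varepsilon a_i$. Let $w_0=e_1$. For $i=1,\dots,n$, add a column $g_i$ adjacent to $w_{i-1}$ and $b_i$, and a row $w_i$ adjacent to $f_1$ and $g_i$. Put $\rho(g_i)=(0,1)$ and $\rho(w_i)=(1-\lambda_i)\rho(w_{i-1})+\lambda_i\rho(b_i)$. This completes $H$.

We claim that the values $t_1,\dots,t_n$ extend to a unique solution, in which $w_i$ lies at $(1,\sigma_i)$ with
\[
\sigma_0=0,\qquad\sigma_i=(1-\lambda_i)\sigma_{i-1}+\lambda_it_i.
\]
This recurrence gives $|\sigma_i|<1$ for all $i$. So, inductively, the two neighbours $w_{i-1},b_i$ of $g_i$ have independent positions, and they determine $g_i$. The prescribed products of $g_i$ with these two points differ, so $g_i$ has a non-zero second coordinate. Hence $f_1$ and $g_i$ determine $w_i$, and the point $(1,\sigma_i)$ satisfies both equations. This proves the claim. Writing $\sigma(S)$ for the value of $\sigma_n$ when $S=\{i:t_i=2\}$, we have
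\[
\sigma(S)-\sigma(\varnothing)=\varepsilon\sum_{i\in S}a_i.
\]

Let $G$ be obtained from $H$ by adding loops at $e_1$ and $e_2$ and the edge $e_2w_n$. Let $\Delta=\operatorname{diag}(\varepsilon/2,1)$, and put $p_0=\Delta\rho$ on rows and $p_0=\Delta^{-1}\rho$ on columns. A real realisation of $G$ equivalent to $p_0$ is obtained from the solution for some $S$ by applying a pair $(A,A^{-T})$. In terms of $Q=A^TA$, the three new edges require
\[
Q_{11}=\varepsilon^2/4,\qquad Q_{22}=1,\qquad Q_{12}=\sigma(\varnothing)-\sigma(S).
\]
So a suitable real $A$ exists if and only if this matrix $Q$ is positive definite, that is, if and only if $|\sum_{i\in S}a_i|<1/2$. The choice $S=\varnothing$ gives only realisations congruent to $p_0$. Any other choice changes the product of some $b_i$ with $f_2$. Thus $p_0$ is globally completable if and only if no non-empty subset has sum zero.

Finally, every step is stable under small perturbations of $p_0$. Each composite M\"obius transformation keeps exactly two real fixed points. The linear systems for $g_i$, $w_i$ and $Q$ remain non-singular. Each of the $2^n$ matrices $Q$ is non-singular, and so keeps its signature. The answer is therefore constant on a neighbourhood of $p_0$. Since $G$ and $p_0$ are constructed in polynomial time, the theorem follows. \qed

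\section{Concluding remarks}\label{sec:remarks}

\subsection{Columns with more entries}

The hypothesis on the degrees in Theorem~\ref{thm:char} matters in Lemma~\ref{lem:tight}. On $d+1$ rows, two column spaces have either the same linear dependence or no common one. On more rows they may share only some of their dependences, and we cannot control the dimensions of the resulting families. We do not know whether global $d$-birigidity can be decided in randomised polynomial time for all bipartite graphs, even when $d=2$. By Theorem~\ref{thm:field}, it suffices to answer this over $\C$.

\subsection{A combinatorial characterisation}

The test in Theorem~\ref{thm:char} is randomised. We expect that Corollary~\ref{cor:binary} has a converse for graphs that do not decompose.

\begin{conjecture}
Let $G$ be a $d$-birigid graph as in Theorem~\ref{thm:char} whose tight sets are exactly $\varnothing$ and $Y$. Then $G$ is globally $d$-birigid if and only if $\cN$ is binary.
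\end{conjecture}

\subsection{Positive semidefinite completions}

We do not know whether every globally $d$-completable graph is globally determined over $\C$. By Theorem~\ref{thm:field}(b), a counterexample would have a generic positive semidefinite matrix with a second completion that is real but not positive semidefinite. This does occur for general linear measurements. A positive semidefinite $2\times2$ matrix $M$ of rank one is determined among such matrices by $M_{11}-M_{22}$ and $M_{12}$, but the rank one matrix $M-(\operatorname{tr}M)I$ has the same two values. An affirmative answer would therefore have to use the fact that our measurements are individual entries.

\end{document}
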